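\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{{\bf R}}
\newcommand{\E}{{\rm E}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cJ}{{\cal J}}
\begin{document}

\title{Smoothness and Genericity of Surplus Extraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines when surplus extraction is generic, in the measure-theoretic sense, if agents have a continuum of multidimensional types. For $2<r<\infty$, private information does not constrain the designer on an open and prevalent set of $C^r$ priors. Every allocation rule can be implemented exactly, every type can be held to any smooth target utility, and with three or more agents total payments can be made constant. The range of $r$ is sharp: full extraction is prevalent if and only if $2<r<\infty$, the virtual extraction of McAfee and Reny (1992) if and only if $0<r<\infty$, and extraction on average if and only if $r<\infty$. In every class, almost every prior permits virtual extraction from all but at most one agent. Finally, for $0<r<\infty$ and almost every prior, uncertainty of size $\varepsilon$ about beliefs protects a surplus of only $\varepsilon^{1+o(1)}$.
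\end{abstract}

\section{Introduction}

This paper asks whether private information is typically valuable when there is a continuum of types. With finitely many types it is not. Cr{\'e}mer and McLean (1985, 1988) show that a designer can use correlation to take all information rents, and if no agent has more types than the others have type profiles, their condition holds on an open set of priors of full Lebesgue measure. Lopomo, Rigotti, and Shannon (2020) stress that the force of the result lies in this genericity. They show that it is lost when each of finitely many types has a set of beliefs. Their parameter space is infinite-dimensional, so they replace full measure by prevalence.

A more basic question is whether the conclusion holds in the model most used in applications, where types are real vectors with a joint density. Here the known results are weaker in two ways. First, they are typically approximate. McAfee and Reny (1992) characterize extraction up to an arbitrarily small error, and Lopomo, Rigotti, and Shannon (2021) show that exact extraction can fail under their condition. Second, the known genericity is topological. Gizatulina and Hellwig (2017) show that the McAfee-Reny condition holds on a residual set, but a residual set can be negligible in measure.

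Our main result closes both gaps. For $2<r<\infty$ there is an open and prevalent set of $C^r$ priors with the following property. Take any interdependent valuations that are smooth in each agent's own type, any measurable allocation rule, and any smooth targets for interim utilities. Then there are bounded payments that make truthful reporting a strict equilibrium and give every type exactly its target. With three or more agents, the sum of the payments can be made constant. The designer can therefore collect the entire expected surplus with certainty. Alternatively, she can divide it among the agents as she likes, with the budget balanced at every type profile.

The restriction on $r$ cannot be relaxed. For each of three notions of extraction, we find exactly the classes of $C^r$ priors in which it is prevalent:
\begin{center}
\begin{tabular}{l|cccc}
 & $r=0$ & $0<r\le 2$ & $2<r<\infty$ & $r=\infty$\\ \hline
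full extraction & no & no & yes & no\\
virtual extraction & no & yes & yes & no\\
extraction on average & yes & yes & yes & no
\end{tabular}
\end{center}
In particular, the McAfee-Reny condition is not prevalent among continuous densities, the class for which it was formulated. Among $C^\infty$ densities full extraction holds on an open dense set, and yet on a set that is not negligible every mechanism loses a fixed amount of surplus. These failures offer little protection to agents as a group, however. In every class, almost every prior permits virtual extraction from all but at most one agent, and almost every symmetric prior permits it from all agents. Nor does a small amount of uncertainty about beliefs offer much protection. For almost every prior with $0<r<\infty$, uncertainty of size $\varepsilon$ forces the designer to leave a surplus of only $\varepsilon^{1+o(1)}$.

The proof of the main result rests on side bets whose payoff changes sign at random on a very fine grid. Almost every prior responds to these bets in a way that can be prescribed in advance, up to a small error. The response is also almost independent of the types of third parties, which is what allows the budget to be balanced.

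Our paper is related to work on implementation with correlated types. For finite type spaces and at least three agents, generic results with budget balance are due to d'Aspremont, Cr{\'e}mer, and G{\'e}rard-Varet (2004) and, with participation constraints and an arbitrary division of the surplus, to Kosenok and Severinov (2008). Our main theorem carries their conclusions to a continuum of types. The closest result there is by Miller et al.\ (2007). With at least three agents and multidimensional continuous types, they obtain balanced transfers under which truthful reporting is an approximate equilibrium, or some equilibrium is approximately truthful. We borrow from that literature the device of paying the proceeds of one agent's bet to a third agent. Sufficient conditions on beliefs for exact results with a continuum of types go back to Riordan and Sappington (1988). Rahman (2012) studies extraction on general type spaces by duality, and Oll{\'a}r and Penta (2025) use a first-order approach to implement arbitrary allocation rules when types and beliefs move together. Our deterministic construction also matches first-order conditions and then adds curvature. What is new is that this can be done for almost every prior, with exact utilities and an exact budget.

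Our paper also contributes to the debate on genericity. Heifetz and Neeman (2006), building on Neeman (2004), show that full extraction is negligible in a measure-theoretic sense among priors on the universal type space. Chen and Xiong (2013) show that approximate extraction is topologically generic there. There is no conflict with our results. In a mixture of two priors on the universal type space each type keeps its beliefs, whereas mixing two densities on a fixed type space changes them. Finally, injectivity of conditional expectation operators has been shown to be generic in particular families by Andrews (2011) and Chen et al.\ (2014), for use in econometrics. Injectivity on $L^2$ corresponds to the weakest of our three notions.

Section 2 contains the model and definitions, and section 3 an example. In section 4 we construct mechanisms under a spanning condition on the prior. In section 5 we show that this condition is prevalent and establish the table above. Section 6 treats the exceptional agent, symmetric priors, and uncertainty about beliefs.

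\section{Set-up and Preliminaries}

We first define the notions of extraction, and then the spaces of priors and the notion of genericity.

\subsection{Set-up and Extraction Notions}

There are $n\ge2$ risk-neutral agents, indexed modulo $n$. Agent $i$ has a type in $T_i=[0,1]^{d_i}$, where $d_i\ge1$, and $T=\prod_iT_i$. A \emph{prior} is a continuous, strictly positive density $f$ on $T$, with marginals $f_i$. When discussing one agent $i$, we write $t,\tau$ for his types, $t^b$ for the coordinates of $t$, $|t-\tau|=\max_b|t^b-\tau^b|$, and $s\in S=T_{-i}$ for the types of the others. Type $t$ has the belief $\pi(t)$ with density $f(t,\cdot)/f_i(t)$. A \emph{contract} is a bounded measurable function $c:S\to\R$, and $\pi\cdot c$ is its expected cost under $\pi$. It is convenient to work with
\[
A_ic(t)=\int_S f(t,s)c(s)\,ds=f_i(t)\,\pi(t)\cdot c .
\]

In the reduced form of McAfee and Reny (1992), type $t$ obtains a rent $v(t)$ from some game, and the designer charges for admission. A menu of contracts $\{c(t):t\in T_i\}$ \emph{leaves at most $b$ surplus} if
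\begin{equation}\label{menu}
v(t)-\pi(t)\cdot c(t)\ge0\quad\mbox{and}\quad v(t)-\pi(t)\cdot c(\tau)\le b\qquad\forall t,\tau\in T_i .
\end{equation}
The designer might also admit the agent at random. An \emph{admission mechanism} assigns to each report $\tau$, measurably, an admission probability $\alpha(\tau):S\to[0,1]$ and a contract $c(\tau)$. Type $t$ then obtains $\pi(t)\cdot(v(t)\alpha(\tau)-c(\tau))$. We require that the truthful report be optimal and give a nonnegative payoff.

\begin{definition}
\emph{Full extraction} from agent $i$ holds if for every $C^2$ rent $v$ some menu leaves zero surplus. \emph{Virtual extraction} holds if for every continuous $v$ and every $b>0$ some menu leaves at most $b$ surplus. \emph{Extraction on average} holds if for every continuous $v\ge0$ and every $b>0$ some admission mechanism has expected revenue at least $\E v-b$. When no agent is named, the property is required for every agent.
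\end{definition}

Some smoothness of $v$ is unavoidable in the first notion. If $f$ is smooth, then \eqref{menu} with $b=0$ says that a smooth function touches $v$ from above at every point, which rules out convex kinks.

Our main result concerns a stronger property. An \emph{environment} is a measurable set $Y$ of outcomes together with bounded measurable valuations $u_i:Y\times T\to\R$. We assume that $u_i$ is $C^2$ in agent $i$'s own type, with uniformly bounded first and second derivatives. An \emph{allocation rule} is any measurable map $q:T\to Y$. Utility is valuation minus payment.

\begin{definition}
The designer has \emph{full control} at $f$ if for every environment, every allocation rule $q$, and all $C^2$ functions $U_i:T_i\to\R$, there are bounded measurable payments $p_i:T\to\R$ such that in the direct mechanism $(q,p)$:
\begin{enumerate}[(i)]
\item when the others are truthful, the truthful report is the unique best report of every type;
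\item every type $t$ of agent $i$ has interim utility $U_i(t)$;
\item if $n\ge3$, then $\sum_ip_i$ is constant on $T$.
\end{enumerate}
\end{definition}

The constant in (iii) is necessarily $\sum_i(\E u_i-\E U_i)$.\footnote{With two agents, (i) and (iii) are incompatible when $u_1=u_2=0$. By (i), each agent pays strictly more in expectation if he reports an independent draw from his marginal. Both deviations produce the density $f_1f_2$ of reports, so $p_1+p_2$ cannot be constant.} Full control implies full extraction: let $u_i$ be the rent $v$ and let $U_i=0$.

\subsection{Smooth Priors and Prevalence}

Let $r=m+\beta$, with $m\ge0$ an integer and $0\le\beta<1$. For a function $w$ on a unit cube, $\|w\|_r$ is the largest of the sup norms of its derivatives of order at most $m$ and, if $\beta>0$, of the $\beta$-H{\"o}lder constants of its derivatives of order $m$. We use the standard interpolation inequality (H{\"o}rmander (1976), Appendix A)
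\begin{equation}\label{interp}
\|w\|_\rho\le C\,\|w\|_0^{1-\rho/r}\,\|w\|_r^{\rho/r},\qquad 0<\rho<r .
\end{equation}
Here and below $C$ is a constant that may change from line to line.

For $r<\infty$, let $X^r$ be the closure of $C^\infty(T)$ under $\|\cdot\|_r$. For integer $r$ this is $C^r(T)$. Let $X^\infty=C^\infty(T)$, with the topology given by all these norms. Write $X^r_0$ for the elements of $X^r$ with integral zero, and $\cP^r$ for the priors in $X^r$. Then $\cP^r$ is an open subset of $1+X^r_0$.

\begin{definition}
A subset of $\cP^r$ is \emph{shy} if it lies in a Borel set $E\subseteq\cP^r$ for which some compactly supported probability measure $\mu$ on $X^r_0$ satisfies
\[
\mu\{k:f+k\in E\}=0\qquad\forall f\in X^r .
\]
It is \emph{prevalent} if its complement in $\cP^r$ is shy.
\end{definition}

This is the notion of Christensen (1974) and Hunt, Sauer, and Yorke (1992); see Anderson and Zame (2001) for its use in economics. In finite dimensions, shy means Lebesgue null. We use two facts from Hunt, Sauer, and Yorke (1992): countable unions of shy sets are shy, and prevalent sets are dense.

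\section{Leading Example}

Let $n=2$ and $T_1=T_2=[0,1]$. Let $L_1$ and $L_2$ be the orthonormal Legendre polynomials of degrees one and two on $[0,1]$. For $0<\eta<1/8$ consider the prior
\[
f(t,s)=1+\eta L_1(t)L_1(s)+\eta L_2(t)L_2(s).
\]
The marginals are uniform, and the contract $L_m/\eta$ costs type $t$ exactly $L_m(t)$. So every quadratic function of $t$ is the expected cost of some contract. Given a rent with $v''\le2M$, let $c(\tau)$ be a contract with
\[
\pi(t)\cdot c(\tau)=v(\tau)+v'(\tau)(t-\tau)+M(t-\tau)^2 .
\]
This parabola lies above $v$ and touches it at $\tau$, so the menu leaves zero surplus.

To prove prevalence we need one random perturbation that produces such a structure starting from \emph{every} $f$. Adding $\eta L_m(t)L_m(s)$ does not suffice for the argument above, since the cost of the bet $L_m$ may be dominated by the contribution of $f$ itself.

The remedy, described informally here, is to cut $[0,1]$ into $N$ intervals and to let $W(s)$ be a wave whose sign on each interval is chosen by a coin toss. Given a function $g(t)$, add a term of order $N^{-r}g(t)W(s)$ to $f$, which is about as large as smoothness permits. This term contributes $g(t)$ to the cost of the bet $N^rW$. On each interval $f$ may contribute as much as the added term does, but its contributions have independent signs, so their sum has order $N^{-1/2}$. The expected cost of the bet is therefore close to $g$.

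The error is small, but its second derivative need not be. We therefore replace the parabola by a penalty that rises from $0$ to $1$ within a distance $1/N$, and we measure errors on that scale.

\section{Surplus Extraction}

In this section we give an open condition on the prior that yields full control. Throughout, $j\ge1$ is an integer and $N=2^j$. The \emph{features} of agent $i$ at scale $j$ are the following functions of $t\in T_i$: the monomials of degree at most $j$, including the constant $1$, and
\[
\cos(2^lt^b),\quad \sin(2^lt^b)\qquad(0\le l\le j,\ 1\le b\le d_i).
\]
Call this set $G_{ij}$. Its size is polynomial in $j$, and the derivatives of order $m$ of its elements are bounded by $N^m$. For $0<\rho\le2$ define the norm
\[
\|w\|_{\rho,j}=\|w\|_0+N^{-\rho}\|w\|_\rho .
\]
Given contracts $\{z_g:g\in G_{ij}\}$, a \emph{portfolio} is a contract $\sum_g\lambda_gz_g$, and its \emph{weight} is $\sum_g|\lambda_g|$. The first lemma provides the analogues of the tangent line and the parabola of the example. The case $\rho<2$ is needed only in section 6.

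\begin{lemma}\label{port}
Let $0<\rho\le2$. There are $\kappa_0>0$ and $C_0$, depending only on $\rho$ and the dimensions, with the following property. Suppose $j\theta\le\kappa_0$ and $\|A_iz_g-g\|_{\rho,j}\le\theta$ for all $g\in G_{ij}$. Fix $\tau\in T_i$, let $\zeta(t)=\min\{N|t-\tau|,1\}$, and let $w\in C^\rho(T_i)$ with $\|w\|_{\rho,j}\le M$.
\begin{enumerate}[(i)]
\item Some portfolio $\ell$ of weight at most $C_0M$ satisfies $|A_i\ell-w|\le C_0M\zeta^\rho$.
\item Some portfolio $\sigma$ of weight at most $C_0j$ satisfies $A_i\sigma(\tau)=0$ and $A_i\sigma\ge\zeta^2-C_0j\theta\,\zeta^\rho$.
\item If $\rho=2$, some portfolio $c$ of weight at most $C_0jM$ satisfies $A_ic(\tau)=w(\tau)$ and $A_ic\ge w+M\zeta^2$. Its coefficients are continuous functions of $(\tau,w(\tau),\nabla w(\tau))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cJ h=h(\tau)$ if $\rho\le1$, and $\cJ h=(h(\tau),N^{-1}\nabla h(\tau))$ if $\rho>1$. By \eqref{interp} and Taylor's theorem,
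\begin{equation}\label{jet}
|\cJ h|\le C\|h\|_{\rho,j},\qquad\mbox{and}\qquad \cJ h=0\ \Rightarrow\ |h|\le C\|h\|_{\rho,j}\,\zeta^\rho .
\end{equation}
Consider the function $1$ and, if $\rho>1$, the functions $\sin(N(t^b-\tau^b))$. They have norm at most $C$, and $\cJ$ maps them to the standard basis. Each is a combination of features with weight at most $2$. Replacing each feature $g$ by $z_g$ gives portfolios whose images under $A_i$ are within $2\theta$ of these functions. For small $\kappa_0$, their images under $\cJ A_i$ therefore form a matrix within $1/2$ of the identity in operator norm. So a unique combination $\ell$ of these portfolios has $\cJ A_i\ell=\cJ w$, and both its weight and $\|A_i\ell\|_{\rho,j}$ are at most $CM$. Now \eqref{jet} gives (i).

For (ii), let
\[
P(t)=12\sum_{b=1}^{d_i}\sum_{l=0}^j\bigl(1-\cos(2^l(t^b-\tau^b))\bigr).
\]
Then $P(\tau)=0$ and $P\ge\zeta^2$. To see this, recall that $1-\cos y\ge y^2/3$ for $|y|\le1$. If $N|t-\tau|\le1$, use the terms with $l=j$. Otherwise use the $l$ for which $1/2<2^l|t-\tau|\le1$.

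The function $P$ is a combination of features with weight at most $Cj$. The corresponding portfolio $\sigma_0$ has $\|A_i\sigma_0-P\|_{\rho,j}\le Cj\theta$. Apply (i) to the function $A_i\sigma_0-P$, obtaining a portfolio $\ell_0$. Then $\sigma=\sigma_0-\ell_0$ satisfies $|A_i\sigma-P|\le Cj\theta\zeta^\rho$, which proves (ii).

For (iii), let $C_1$ be a constant valid in (i) and (ii), and take $\kappa_0\le1/(2C_1)$. Then $A_i\sigma\ge\zeta^2/2$, and $c=\ell+2(C_1+1)M\sigma$ has the required properties. Continuity of the coefficients follows from the construction.
\end{proof}

From now on, agent $i$ bets on a single number, the first coordinate $x$ of the type of agent $i+1$. For $z\in C[0,1]$ let
\[
B_iz=\int_0^1 f\,z(x)\,dx .
\]
Only $x$ is integrated out, so $B_iz$ is a function of all the other coordinates of $T$. Integrating out those that do not belong to agent $i$ gives $A_iz$. Such integration does not increase any of our norms. Let $\kappa=\min\{\kappa_0,1/(6C_0)\}$, with the constants of Lemma \ref{port} for $\rho=2$.

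\begin{definition}
A prior $f\in\cP^2$ satisfies the \emph{spanning condition} if there is a $j$ such that for every $i$ and every $g\in G_{ij}$, some $z_g\in C[0,1]$ satisfies
\[
\|B_iz_g-g\|_{2,j}<\kappa/j .
\]
Let $\cO$ be the set of these priors.
\end{definition}

For fixed $j$ and fixed bets these are finitely many strict inequalities, each continuous in $f$. Hence $\cO$ is open in $\cP^2$.

Lemma \ref{port} already provides incentives. To keep total payments constant, we pass agent $i$'s payment to agent $i+2$, whose report does not affect it. This changes the utility of agent $i+2$, so we charge him for the change, pass that payment on in turn, and continue. The spanning condition makes the process converge.

\begin{theorem}\label{control}
If $f$ satisfies the spanning condition, then the designer has full control at $f$.
\end{theorem}

\begin{proof}
Fix $j$ and the bets from the spanning condition, and put $\theta=\kappa/j$. Fix an environment, a rule $q$, and targets $U_i$. Let $m_i=\E u_i-\E U_i$, with $u_i$ evaluated at the outcome chosen by $q$ under truthful reports. For $t,\tau\in T_i$ let
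\[
w_i^0(t,\tau)=\int_Sf(t,s)\bigl[u_i(q(\tau,s),t,s)-U_i(t)-m_i\bigr]ds .
\]
This function is jointly measurable and is $C^2$ in $t$, with bounds uniform in $\tau$. So for some $M>0$ the following holds with $\nu=0$, for every $i$:
\begin{equation}\label{ind}
\sup_\tau\|w_i^\nu(\cdot,\tau)\|_{2,j}\le2^{-\nu}M,\qquad\int_{T_i}w_i^\nu(t,t)\,dt=0 .
\end{equation}
Whenever \eqref{ind} holds, Lemma \ref{port}(iii) gives portfolios $c_i^\nu(\tau)=\sum_g\lambda_g(\tau)z_g$, measurable in $\tau$ and of weight at most $C_0j2^{-\nu}M$, such that
\begin{equation}\label{touch}
\bigl(A_ic_i^\nu(\tau)\bigr)(t)\ge w_i^\nu(t,\tau),\quad\mbox{with equality if and only if }t=\tau .
\end{equation}
If $n=2$, charge agent $i$ the amount $m_i+c_i^0(\tau)$ when he reports $\tau$. By \eqref{touch}, this completes the proof in that case.

Now let $n\ge3$, and let $i'=i+2$, which differs from both $i$ and $i+1$. Write $t_i$ and $t_{i'}$ for the types of agents $i$ and $i'$. If $i'$ receives the payment $c_i^\nu$, then his expected receipt, multiplied by $f_{i'}(t_{i'})$, is
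\[
R(t_{i'})=\sum_g\int\lambda_g(t_i)\,B_iz_g=\sum_g\int\lambda_g(t_i)g(t_i)+\sum_g\int\lambda_g(t_i)\,(B_iz_g-g).
\]
The integrals run over all coordinates other than $x$ and $t_{i'}$. The first sum on the right is a constant $\bar R$. The second is a function $R'$ with
\[
\|R'\|_{2,j}\le\theta\,C_0j2^{-\nu}M\le2^{-\nu}M/6 .
\]
The integral of $R$ is the ex ante expectation of the payment $c_i^\nu$, which is zero by \eqref{ind} and \eqref{touch}. Hence $|\bar R|\le\|R'\|_0$, and so
\[
\|R\|_{2,j}\le3\|R'\|_{2,j}\le2^{-\nu-1}M .
\]
Define $w_{i'}^{\nu+1}(t,\tau)=R(t)$. Doing this for every $i$ gives \eqref{ind} for $\nu+1$, so the construction continues for all $\nu$.

The series $c_i=\sum_{\nu\ge0}c_i^\nu$ converges uniformly, and depends only on the reports of agents $i$ and $i+1$. Set
\[
p_i=m_i+c_i-c_{i-2}.
\]
Then $\sum_ip_i=\sum_im_i$ is constant. Agent $i$'s report does not affect $c_{i-2}$. So if his type is $t$ and he reports $\tau$, his interim utility minus $U_i(t)$, multiplied by $f_i(t)$, equals
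\[
w_i^0(t,\tau)-\sum_{\nu\ge0}\bigl(A_ic_i^\nu(\tau)\bigr)(t)+\sum_{\nu\ge0}w_i^{\nu+1}(t,\tau)
=\sum_{\nu\ge0}\Bigl[w_i^\nu(t,\tau)-\bigl(A_ic_i^\nu(\tau)\bigr)(t)\Bigr].
\]
By \eqref{touch} this is zero if $\tau=t$ and negative otherwise.
\end{proof}

\section{Genericity of Full Extraction}

We first prove the positive entries in the table, and then the negative ones. The positive entries all come from the next lemma, which makes the argument of section 3 precise.

\begin{lemma}\label{random}
\begin{enumerate}[(i)]
\item Let $0<r<\infty$. There are $p>0$ and a prevalent set $\cR^r\subseteq\cP^r$ with the following property. If $f\in\cR^r$, then for all large $j$, all $i$, and all $g\in G_{ij}$, some $z\in C[0,1]$ satisfies
\begin{equation}\label{good}
\|z\|_0\le j^pN^r\qquad\mbox{and}\qquad\|B_iz-g\|_0<N^{-1/3}.
\end{equation}
Moreover, if $0<\rho\le2$ and $\rho<r$, there is $\gamma>0$ such that for all large $j$ these bets satisfy
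\begin{equation}\label{scaled}
\|B_iz-g\|_{\rho,j}\le N^{-\gamma}.
\end{equation}
\item On a prevalent subset of $\cP^0$, the space $\{A_iz:z\in C[0,1]\}$ is dense in $L^2(T_i)$ for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0\le r<\infty$. We first construct the random perturbation. Choose a smooth function $\psi$ with support in $(0,1)$ that is orthogonal to all polynomials of degree at most $r$ and has $\int\psi^2=1$. For each triple $(i,j,g)$ with $g\in G_{ij}$ let
\[
W_{ijg}(x)=\sum_{m=0}^{N-1}\xi_{ijgm}\,\psi(Nx-m),
\]
where all the $\xi_{ijgm}$ are independent and equal to $\pm1$ with equal probability. Then $\int_0^1W_{ijg}^2=1$. Let $a_j=(j^2\sum_i|G_{ij}|)^{-1}$, so that $1/a_j$ grows polynomially in $j$. Define
\[
k(t_1,\ldots,t_n)=\sum_{j\ge1}\sum_i\sum_{g\in G_{ij}}a_j2^{-jr}\,g(t_i)\,W_{ijg}(t_{i+1}^1).
\]
The derivatives of $gW_{ijg}$ of any fixed order $l$ are $O(N^l)$, so $\|gW_{ijg}\|_r\le CN^r$ by \eqref{interp}. The series therefore converges absolutely in $X^r_0$, uniformly in the signs. Thus $k$ is a continuous function of the signs in the product topology, and its law $\mu$ has compact support.

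Fix any $f\in X^r$, and let $B_i$ be the operator defined by $f+k$. Fix $(i,j,g)$ and take $z=a_j^{-1}N^rW_{ijg}$. Let $F$ be $f+k$ with the term indexed by $(i,j,g)$ removed. Then $F$ is independent of the signs $\xi_m=\xi_{ijgm}$, and $\|F\|_r\le\|f\|_r+C$. The removed term contributes exactly $g$ to $B_iz$. Writing $y$ for the coordinates other than $x$, the error is
\[
e(y)=(B_iz-g)(y)=\sum_{m=0}^{N-1}\xi_m\beta_m(y),\qquad
\beta_m(y)=\frac{N^r}{a_j}\int F(y,x)\psi(Nx-m)\,dx .
\]
On an interval of length $1/N$, the function $F(y,\cdot)$ is within $CN^{-r}$ of a polynomial of degree at most $r$. Here and below, constants may depend on $f$ but not on $j$ or the signs. By the choice of $\psi$ we get $|\beta_m(y)|\le C/(a_jN)$, and so
\begin{equation}\label{var}
\sum_m\beta_m(y)^2\le\frac{C}{a_j^2N}.
\end{equation}

Let $r=0$. By \eqref{var}, the expected sum of $\|e\|_{L^2}^2$ over all triples is finite. So almost surely every monomial on $T_i$ is an $L^2$ limit of functions $A_iz$, for every $i$. The priors with this property form a countable intersection of open sets. This proves (ii).

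Let $r>0$. The inequality of Hoeffding (1963) states that $|\sum_m\xi_m\beta_m|\ge u$ has probability at most $2\exp(-u^2/(2\sum_m\beta_m^2))$. Conditioning on $F$, we obtain for each $y$
\[
\Pr\bigl(|e(y)|\ge N^{-1/3}/2\bigr)\le2\exp(-a_j^2N^{1/3}/C).
\]
Also $\|e\|_r\le\|F\|_r\|z\|_0\le CN^r/a_j$. Since $r>0$, for large $j$ there is therefore a nonrandom grid of at most $N^C$ points such that every value of $e$ is within $N^{-1/3}/2$ of its value at some grid point. Thus the probability that $\|e\|_0\ge N^{-1/3}$ for some $i$ and some $g\in G_{ij}$ is at most
\[
2a_j^{-1}N^C\exp(-a_j^2N^{1/3}/C).
\]
This is summable in $j$. Choose $p$ such that $\|\psi\|_0/a_j\le j^p$ for large $j$, and let $\cR^r$ be the set of priors for which \eqref{good} can be met for all large $j$ and all $i$ and $g$. For each $j$ this is an open condition, so $\cR^r$ is Borel. By the Borel-Cantelli lemma, $f+k$ almost surely does not lie in $\cP^r\setminus\cR^r$. Hence $\cR^r$ is prevalent.

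Finally, \eqref{good} implies $\|B_iz-g\|_r\le Cj^pN^r$. By \eqref{interp},
\[
N^{-\rho}\|B_iz-g\|_\rho\le Cj^pN^{-(1-\rho/r)/3},
\]
which gives \eqref{scaled}.
\end{proof}

Our main result follows.

\begin{theorem}\label{main}
If $2<r<\infty$, the designer has full control on an open and prevalent subset of $\cP^r$. If $r=2$ or $r=\infty$, she has full control on an open and dense subset.
\end{theorem}

\begin{proof}
By Theorem \ref{control} it suffices to consider $\cO\cap\cP^r$, which is open in $\cP^r$. Let $2<r<\infty$. Since $N^{-\gamma}<\kappa/j$ for large $j$, \eqref{scaled} with $\rho=2$ shows that $\cR^r\subseteq\cO$. This proves the first claim. In particular $\cO\cap\cP^m$ is open and dense in $\cP^m$ for every integer $m\ge3$. As $\cP^\infty$ is dense in $\cP^m$, so is $\cO\cap\cP^\infty$. This set is therefore dense in $\cP^\infty$, and hence in $\cP^2$.
\end{proof}

The set of priors does not depend on the environment. So the impossibility results for independent types, such as those of Myerson and Satterthwaite (1983) and Jehiel and Moldovanu (2001), have the following counterpart.

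\begin{corollary}
Let $n\ge3$ and $2<r<\infty$. On an open and prevalent subset of $\cP^r$, in every environment, every allocation rule with nonnegative expected total valuation can be implemented with strict incentives, interim individual rationality, and ex post budget balance.
\end{corollary}

\begin{proof}
Take each $U_i$ to be the constant $\frac1n\sum_l\E u_l$.
\end{proof}

For the weaker notions less smoothness is needed, and a single contract suffices. A single contract does not depend on the agent's own report. It can therefore be added to a dominant strategy mechanism without changing incentives.

\begin{theorem}\label{virtual}
If $0<r<\infty$, virtual extraction by a single contract holds on a prevalent subset of $\cP^r$. If $0\le r<\infty$, extraction on average holds on a prevalent subset of $\cP^r$.
\end{theorem}

\begin{proof}
Let $f\in\cR^r$. By \eqref{good} and the Weierstrass theorem, the functions $A_iz$ are dense in $C(T_i)$. Approximating $vf_i$, we find $z$ with $|\pi(t)\cdot z-v(t)|\le b/2$ for all $t$. The contract $z-b/2$ leaves at most $b$ surplus.

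For the second claim, the first paragraph and Lemma \ref{random}(ii) allow us to assume that the functions $A_iz$ are dense in $L^2(T_i)$. Given $\eta>0$, choose $z$ such that $e(t)=\pi(t)\cdot z-v(t)$ has $\E|e|\le\eta^2$. Offer admission in exchange for $z-\eta$. The types who refuse have $e>\eta$, and so have probability at most $\eta$. Expected revenue is at least $\E v-\eta\|v\|_0-\eta^2-\eta$.
\end{proof}

The McAfee-Reny condition says that $\pi(t)=\int\pi(\tau)\,\lambda(d\tau)$, for a probability measure $\lambda$, only if $\lambda$ is the point mass at $t$. It holds on $\cR^r$, because there the functions $t\mapsto\pi(t)\cdot z$ are dense in $C(T_i)$.

We turn to the negative entries. Following a standard method (see Dougherty (1994)), we show that a set is not shy by translating compact sets into it. For the rest of this section we consider agent 1. A number $x\in[0,1]$ also stands for his type $(x,0,\ldots,0)$, and $\partial$ is the derivative with respect to $t^1$. The next lemma builds a single function that cancels each member of a compact set at some type.

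\begin{lemma}\label{tree}
Let $r\in\{0,2\}$ and $\delta>0$. Let $K\subseteq X^r$ be nonempty and compact, with $\|k\|_r\le\delta$ on $K$, and let $I_0\subseteq(0,1)$ be a closed interval of positive length. There is $\Phi\in X^r$, vanishing when $t^1\notin I_0$, such that for every $k\in K$ some $x\in I_0$ satisfies $\partial^r(k-\Phi)(x,\cdot)=0$. Moreover $\|\Phi\|_r\le C\delta$, where $C$ does not depend on $K$ or $\delta$.
\end{lemma}

\begin{proof}
Fix a smooth $\chi$ supported in $(-2,2)$ with $\chi(y)=y^r/r!$ on $[-1,1]$. We build a tree of closed intervals. Each interval $I$ at level $m$ carries a nonempty set $K_I\subseteq K$ and a function $Q_I\in C^\infty(S)$ such that
\begin{equation}\label{node}
\|\partial^rk(x,\cdot)-Q_I\|_0\le2^{-m}\delta\qquad\forall k\in K_I,\ \forall x\in I .
\end{equation}
The root, at level $0$, is $I_0$. It carries $K$ and the zero function.

Given $I$ at level $m$, partition $K_I$ into finitely many nonempty sets $K_J$ of diameter less than $2^{-m-3}\delta$. Choose elements $k_J\in K_J$, distinct interior points $x_J$ of $I$, and smooth functions $Q_J$ within $2^{-m-3}\delta$ of $\partial^rk_J(x_J,\cdot)$. Then $\|Q_J-Q_I\|_0\le2^{1-m}\delta$. For small $h>0$, the children $J=[x_J-h,x_J+h]$ satisfy \eqref{node} at level $m+1$, and the intervals $[x_J-2h,x_J+2h]$ are disjoint subsets of $I$. Let
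\[
\Phi_J(t,s)=h^r\chi\bigl((t^1-x_J)/h\bigr)\,(Q_J-Q_I)(s).
\]
Then $\|\Phi_J\|_r\le C\|Q_J-Q_I\|_0+Ch\|Q_J-Q_I\|_r$, which is at most $C2^{-m}\delta$ once $h$ is small enough.

The functions $\Phi_J$ at each level have disjoint supports. So $\Phi=\sum_J\Phi_J$ converges in $X^r$, and $\|\Phi\|_r\le C\delta$. Each $k\in K$ determines a chain $I_0\supseteq I_1\supseteq\cdots$ with $k\in K_{I_m}$ for all $m$. At a common point $x$ of these intervals the sum telescopes, and
$\partial^r\Phi(x,\cdot)=\lim_mQ_{I_m}=\partial^rk(x,\cdot)$.
\end{proof}

\begin{theorem}\label{negative}
\begin{enumerate}[(i)]
\item If $0\le r\le2$, full extraction is not prevalent in $\cP^r$.
\item Virtual extraction is not prevalent in $\cP^0$.
\item None of the three notions is prevalent in $\cP^\infty$. There are a smooth rent $v:T_1\to[1,2]$ and a non-shy subset of $\cP^\infty$ on which every admission mechanism earns at most $\E v-1/8$.
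\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mu$ be any compactly supported probability measure on $X^r_0$, and fix $k_0$ in its support. For $0<\delta\le1$ let
\[
K=\{k-k_0:\ k\in{\rm supp}\,\mu,\ \|k-k_0\|\le\delta\},
\]
where the norm is $\|\cdot\|_r$ if $r<\infty$ and $\|\cdot\|_0$ if $r=\infty$. Then $K$ is compact and $\mu(k_0+K)>0$. So it suffices to find $\delta$ and $\phi\in X^r$ such that, for every $k\in K$,
\[
f=1-\textstyle\int\phi+\phi+k
\]
is a prior at which the stated failure occurs. In each case $\|\phi\|_0\to0$ as $\delta\to0$, so we may assume $f\ge1/2$.

\emph{Part (i) for $r<2$.} Let $\Delta_uk=k(\frac12+u,\cdot)+k(\frac12-u,\cdot)-2k(\frac12,\cdot)$. We have $\|\Delta_uk\|_0\le C\|k\|_ru^r$, and $\|\Delta_uk\|_0=O(u^2)$ when $k$ is smooth. Smooth functions are dense in $X^r$, so $\|\Delta_uk\|_0=o(u^r)$ uniformly on $K$. Let $h_1,h_2,\ldots$ be smooth functions that are dense in the unit ball of $C(S)$. Choose $u_m>0$ with $u_1\le1/4$ and $u_{m+1}\le u_m/4$, so small that
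\[
u_m\|h_m\|_2\le1\qquad\mbox{and}\qquad\|\Delta_{u_m}k\|_0\le\delta2^{-m-1}u_m^r\quad\forall k\in K .
\]
Take a smooth $\chi$ supported in $(-\frac12,\frac12)$ with $\chi(0)=1$, and let
\[
\phi(t,s)=\delta\sum_m2^{-m}u_m^r\,\chi\Bigl(\frac{t^1-\frac12-u_m}{u_m}\Bigr)h_m(s).
\]
By \eqref{interp}, the $m$th term has norm at most $C\delta2^{-m}$ in $X^r$. Also $\Delta_{u_m}\phi=\delta2^{-m}u_m^rh_m$.

Suppose a menu leaves zero surplus for $v(t)=(t^1-\frac12)^2$, and let $c$ be the contract of type $\frac12$. Then $A_1c(\frac12)=0$ and $A_1c(\frac12\pm u_m)>0$. So for every $m$,
\[
0<\int_Sc\,\Delta_{u_m}f\le\delta2^{-m}u_m^r\Bigl(\int_Sc\,h_m+\frac12\int_S|c|\Bigr).
\]
By density, some $m$ has $\int ch_m\le-\frac12\int|c|$. This is a contradiction.

\emph{Part (i) for $r=2$.} Take $\phi=-\Phi$ from Lemma \ref{tree}. Then $\partial^2f(x,\cdot)=0$ for some $x\in(0,1)$, so $\partial^2A_1c(x)=0$ for every contract $c$. A menu leaving zero surplus for $v(t)=(t^1-x)^2$ would contain a contract with $A_1c(x)=0$ and $A_1c\ge v/2$. This forces $\partial^2A_1c(x)\ge1$, a contradiction.

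\emph{Part (ii).} Apply Lemma \ref{tree} with $r=0$ to $[\frac15,\frac25]$ and to $[\frac35,\frac45]$, and let $-\phi$ be the sum of the two resulting functions. Each interval then contains a type whose belief is uniform. For $v(t)=t^1$, any contract acceptable to the lower type leaves the higher type a surplus of at least $1/5$.

\emph{Part (iii).} Let $h_1,h_2,\ldots$ now be the products of Chebyshev polynomials on the cube $S$, ordered by total degree. Then $\|h_m\|_0=1$, and each norm $\|h_m\|_l$ grows polynomially in $m$. Write $k(t,\cdot)=\sum_mk_m(t)h_m$. After a cosine substitution this is a Fourier series. So $|k_m(t)|\le C\|k\|_0$, and $k_m(t)$ decreases faster than any power of $m$, uniformly in $t$ and on compact subsets of $X^\infty$. Put
\[
b_m=\delta2^{-m}+\sup\{|k_m(t)|:k\in K,\ t\in T_1\}.
\]
Then $b_m$ decreases faster than any power of $m$, uniformly in $\delta$, and $b_m\le C\delta$. Hence $\sup_mm^2b_m\to0$ as $\delta\to0$.

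Let $L=\{t:t^1\le\frac13\}$ and $H=\{t:t^1\ge\frac23\}$. Take a smooth $\chi$ supported in $(0,1)$ with $\int\chi=0$ and $\|\chi\|_0=1$. Let $\chi_m$ be copies of $\chi$, rescaled horizontally to disjoint subintervals of $(\frac23,1)$ of lengths $1/(6m^2)$. Define
\[
\phi(t,s)=\sum_m\frac{2b_m}{\int\chi_m^2}\,\chi_m(t^1)h_m(s).
\]
The series converges in $X^\infty$, $\int\phi=0$, and $\|\phi\|_0\le C\sup_mm^2b_m$.

We claim that for every $k\in K$ and $\tau\in L$, some probability density $\omega\le4$ on $H$ satisfies
\begin{equation}\label{mix}
\int_Hf(t,\cdot)\,\omega(t)\,dt=f(\tau,\cdot).
\end{equation}
For $y$ in the closed unit ball of $\ell^\infty$, the function $\omega_y(t)=3+\sum_my_m\chi_m(t^1)$ is a probability density on $H$ bounded by $4$. Comparing coefficients of $h_m$, it satisfies \eqref{mix} if
\[
y_m=\frac1{2b_m}\Bigl(k_m(\tau)-\int_Hk_m\,\omega_y\Bigr)\qquad\forall m .
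\]
The right side maps the unit ball into itself, with Lipschitz constant at most $1/6$. So it has a fixed point, and the claim follows.

Fix a smooth $v:T_1\to[1,2]$ equal to $1$ on $L$ and to $2$ on $H$. By \eqref{mix}, $\pi(\tau)$ is a mixture of the beliefs of types in $H$. Any contract acceptable to $\tau$ therefore leaves some type in $H$ a surplus of at least $1$, so full and virtual extraction fail.

Finally, take any admission mechanism. Let $U\ge0$ be the interim payoff, let $Q(t)=\pi(t)\cdot\alpha(t)$, and let $Q^*=\sup_LQ$. Types in $H$ can report any $\tau\in L$, so by \eqref{mix},
\[
4\,\E U\ge\int_H\omega f_1U\ge\int_Sf(\tau,s)\bigl(2\alpha(\tau)-c(\tau)\bigr)(s)\,ds=f_1(\tau)\bigl(U(\tau)+Q(\tau)\bigr)\ge\frac{Q(\tau)}2 .
\]
Since $L$ has probability at least $1/6$, revenue falls short of $\E v$ by
\[
\E U+\E[v(1-Q)]\ge\frac{Q^*}8+\frac{1-Q^*}6\ge\frac18 .\qedhere
\]
\end{proof}

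Theorems \ref{main}, \ref{virtual} and \ref{negative} establish the table. The priors constructed in (ii) and (iii) violate the McAfee-Reny condition, so that condition too is prevalent if and only if $0<r<\infty$.

\section{Discussion and Extensions}

We close with two questions about how much protection remains for agents. The first is whether the failures in Theorem \ref{negative} can involve several agents at once. The second is how much surplus is protected by uncertainty about beliefs.

The constructions above protect only agent 1, and the next result shows that for virtual extraction this is unavoidable. When all the $d_i$ are equal, call a prior \emph{symmetric} if it is invariant under permutations of the agents. Prevalence among symmetric priors is defined as before, using the symmetric elements of $X^r_0$.

\begin{theorem}\label{one}
Let $0\le r\le\infty$. On a prevalent subset of $\cP^r$, virtual extraction holds from all but at most one agent. On a prevalent set of symmetric priors in $\cP^r$, it holds from all agents. If $4\le r\le\infty$, both statements hold for full extraction.
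\end{theorem}

\begin{proof}
Let $m=0$ for virtual extraction and $m=2$ for full extraction, so that $r\ge2m$. Suppose $\{A_iz:z\in C(S)\}$ is dense in $C^m(T_i)$. Then extraction from $i$ holds, by the proof of Theorem \ref{virtual} if $m=0$, and by Lemma \ref{port}(iii) with $j=1$ and $w=vf_i$ if $m=2$.

Otherwise, the Hahn-Banach theorem gives a nonzero continuous functional $\lambda$ on $C^m(T_i)$ that vanishes on this space. It is a finite sum of integrals of derivatives of order at most $m$ against signed measures. By Fubini's theorem and continuity, $\lambda(f(\cdot,s))=0$ for all $s$; we say that $\lambda$ \emph{annihilates} $f$. Since $f>0$, $\lambda$ is not a multiple of the Lebesgue integral. Polynomials are dense in $C^m(T_i)$, so $\lambda(g)\ne0$ for some $g$ of the form of a monomial minus its mean. There are countably many such $g$.

For an integer $M$, let $E(i,g,M)$ be the set of priors annihilated by some such $\lambda$ with $\|\lambda\|\le M$ and $\lambda(g)=1$. It is closed in $\cP^r$ by weak-$^*$ compactness. For the first statement it suffices to show that $E(i,g,M)\cap E(i',g',M')$ is shy when $i\ne i'$.

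Let $k=g(t_i)g'(t_{i'})\in X^r_0$, and suppose that $f$ and $f+\beta k$ both lie in this intersection. Let $\lambda$ annihilate $f$ in the variable $t_i$, and let $\lambda'$ annihilate $f+\beta k$ in the variable $t_{i'}$, with $\lambda(g)=\lambda'(g')=1$. Because $r\ge2m$, the two functionals can be applied in either order. Hence
\[
0=\lambda\lambda'(f+\beta k)=\lambda'\lambda f+\beta=\beta .
\]
So each line in direction $k$ meets the intersection at most once. The uniform measure on the segment from $0$ to $k$ then shows that it is shy.

For symmetric priors, $E(1,g,M)$ and $E(2,g,M)$ coincide. Use the symmetric direction $k=\prod_ig(t_i)$. The same computation gives $\beta\prod_{i\ge3}g(t_i)=0$ identically, so again $\beta=0$. Thus each $E(1,g,M)$ is shy among symmetric priors.
\end{proof}

Next we return to the question of Lopomo, Rigotti, and Shannon (2020). Suppose the designer knows only that the belief of type $t$ lies in the set $\Pi_\varepsilon(t)$ of distributions that differ from $\pi(t)$ by at most $\varepsilon$ on every event. Fix an agent $i$ and a $C^2$ rent $v$. Let $b(\varepsilon)$ be the infimum of the numbers $b$ for which some menu satisfies
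\[
v(t)-\pi\cdot c(t)\ge0\quad\mbox{and}\quad v(t)-\pi\cdot c(\tau)\le b\qquad\forall t,\tau\in T_i,\ \forall\pi\in\Pi_\varepsilon(t).
\]
Each type then has a contract that is acceptable under all its beliefs, and no choice gives it more than $b$ under any of them. Nearby types share beliefs, so the set-valued convex independence condition of that paper fails for every $\varepsilon>0$. The next result measures the consequence.

\begin{theorem}\label{robust}
Let $0<\varepsilon<1$.
\begin{enumerate}[(i)]
\item For every prior, $b(\varepsilon)\ge\varepsilon(\max v-\min v)$.
\item If $f\in\cO$, there is $C$ such that $b(\varepsilon)\le C\varepsilon$ for all $\varepsilon$.
\item If $0<r\le2$ and $f\in\cR^r$, then for every $\eta>0$ there is $C$ such that $b(\varepsilon)\le C\varepsilon^{1-\eta}$ for all $\varepsilon$.
\end{enumerate}
Thus for $0<r<\infty$, on a prevalent subset of $\cP^r$, every nonconstant $C^2$ rent has $b(\varepsilon)=\varepsilon^{1+o(1)}$ as $\varepsilon\to0$.
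\end{theorem}

\begin{proof}
For (i), let $t$ minimize $v$ and let $\tau$ maximize it. The belief $\pi=(1-\varepsilon)\pi(t)+\varepsilon\pi(\tau)$ lies in $\Pi_\varepsilon(t)$. So any feasible $b$ satisfies
\[
v(t)\ge\pi\cdot c(t)\ge(1-\varepsilon)v(t)+\varepsilon v(\tau)-b .
\]

For the upper bounds, suppose a menu satisfies \eqref{menu} and all its contracts are bounded by $Z$ in absolute value. Replacing $\pi(t)$ by an element of $\Pi_\varepsilon(t)$ changes expected costs by at most $2\varepsilon Z$. Lowering every contract by $2\varepsilon Z$ shows that
\begin{equation}\label{stakes}
b(\varepsilon)\le b+4\varepsilon Z .
\end{equation}
With Theorem \ref{control}, this proves (ii).

For (iii), fix $0<\rho<r$. By \eqref{scaled}, Lemma \ref{port} applies with $\theta_j=2^{-\gamma j}$ at every scale $j\ge j_0$, for some $j_0$. Increase $j_0$ so that $C_0\sum_{j\ge j_0}j\theta_j\le1/8$. Fix $\tau$ and put $D(t)=\min\{|t-\tau|,2^{-j_0}\}$. Let $\sigma_j$ be the portfolio of Lemma \ref{port}(ii) at scale $j$. For $J\ge j_0$ let $\sigma=\sum_{j=j_0}^J2^{-j\rho}\sigma_j$. Then $A_i\sigma(\tau)=0$ and
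\[
A_i\sigma(t)\ge\sum_{j=j_0}^J2^{-j\rho}\min\{2^j|t-\tau|,1\}^2-\tfrac18D(t)^\rho .
\]
If $|t-\tau|\ge2^{-J}$, the first $j\ge j_0$ with $2^{-j}\le|t-\tau|$ contributes at least $D(t)^\rho/4$ to the sum. Otherwise $D(t)^\rho\le2^{-J\rho}$. In both cases
\[
A_i\sigma\ge\tfrac18D^\rho-2^{-J\rho}.
\]
Lemma \ref{port}(i) at scale $j_0$ gives a portfolio $\ell$ with $|A_i\ell-vf_i|\le MD^\rho$, where $M$ and the bound on its weight do not depend on $\tau$ or $J$. Set $c(\tau)=\ell+8M\sigma$. This menu leaves at most $C2^{-J\rho}$ surplus. By \eqref{good}, its contracts are bounded by $CJ^{p+2}2^{J(r-\rho)}$. Take the least $J\ge j_0$ with $2^{-Jr}\le\varepsilon$. Then \eqref{stakes} gives
\[
b(\varepsilon)\le C\varepsilon^{\rho/r}\bigl(1+\log(1/\varepsilon)\bigr)^{p+2}.
\]
Since $\rho$ can be taken arbitrarily close to $r$, (iii) follows.
\end{proof}

Lopomo, Rigotti, and Shannon (2020) also consider the requirement that a type's contract be its best choice under all its beliefs, and show that it can confine the designer to a single contract. Even this restriction does not protect a fixed amount of surplus. By Theorem \ref{virtual} and the argument for \eqref{stakes}, for $f\in\cR^r$ the surplus left by a suitable single contract tends to zero with $\varepsilon$.

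Our results keep the other assumptions of the classic model. Agents are risk neutral and decide on participation at the interim stage. Payments are bounded for each prior and environment, but the bound can be very large. Truthful reporting is a strict equilibrium, but need not be the only one. Under these assumptions, and for priors with any finite degree of smoothness above two, passing from finitely many types to a continuum does not restore information rents.

\end{document}
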